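\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ch}{\mathcal{C}}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Span}{span}

\title{Facet normals of sums of staircase simplices\\ by insertion and exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qu and Lee characterized the facet normals of Minkowski sums of $t$ staircase
simplices, and they found the least admissible $t$ for every vector with at most
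two distinct nonzero values. We give short, self-contained proofs of both
theorems. For the characterization, an explicit ordering and its sign analysis
are replaced by one insertion step in a chain of sets. The summand count rests
on a rank formula for unions of matchings, originally proved with exterior
powers and irreducible representations of symmetric groups. We derive the
formula by exchanging two coordinates in one matching. The argument needs only
rank and nullity, and it constructs optimal matchings in polynomial time.
\end{abstract}

\noindent\textbf{Keywords:} Minkowski sum, staircase simplex, facet normal,
matching, exchange argument

\noindent\textbf{MSC Classification:} 52B12, 52B05, 05C15, 15A03

\section{Introduction}\label{sec:intro}

A facet of a Minkowski sum may be assembled from low-dimensional faces of the
summands. Whether a given direction occurs as a facet normal is therefore a
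question about how many independent vectors each summand can supply. This note
treats that question for the standard triangulation of the cube.

Fix $d\ge2$. The \emph{staircase simplex} of a permutation $\sigma$ of $[d]$ is
\[
\Delta_\sigma:=\{x\in\R^d:\ 0\le x_{\sigma_1}\le\cdots\le x_{\sigma_d}\le1\}.
\]
Given $\alpha\in\R^d\setminus\{0\}$, write $\kappa(\alpha)$ for the smallest $t$
such that $\alpha$ is a facet normal of some sum
$Q=\Delta_{\sigma^1}+\cdots+\Delta_{\sigma^t}$. Summands may repeat, and
$\kappa(\alpha)=\infty$ when there is no such $t$.

Staircase simplices appear in the triangulations of Kuhn~\cite{Kuhn} and
Stanley~\cite{Stanley}, and they are alcoved polytopes~\cite{LP}. Early,
K\"uhne, and Monin~\cite{EKM} decided when a sum of alcoved polytopes is again
alcoved. Qu and Lee studied the sum over the linear extensions of a
poset~\cite{QL1} and then arbitrary sums of staircase simplices~\cite{QL}. We
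reprove, at full strength, the two structural theorems of~\cite{QL}. The
statements are theirs, and no result of \cite{QL1} or \cite{QL} is assumed. Their
estimates for the size of facet coefficients, which are applications of the
first theorem, are not revisited.

The first theorem \cite[Theorem~3.1]{QL} says that $t$ summands suffice exactly
when $\alpha^\perp$ has a basis of zero-one vectors that splits into $t$ classes
with disjoint supports inside each class (Theorem~\ref{thm:char}). Its main step
is to realize one class on a face of one simplex. Qu and Lee write down a
permutation, ordered by blocks and signs, and estimate its suffix sums case by
case. We show instead that a chain of sets in a halfspace can always be
lengthened, by the identity
$\alpha(C\cup\{i\})+\alpha(C'\setminus\{i\})=\alpha(C)+\alpha(C')$.

The second theorem \cite[Theorem~7.1]{QL} evaluates $\kappa(\alpha)$ when the
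entries of $\alpha$ are $a$ and $-b$ (Theorem~\ref{thm:count}). Its difficulty
lies in the lower bound of the matching-rank formula \cite[Theorem~7.3]{QL}
(Theorem~\ref{thm:rank}). The proof in~\cite{QL}, the only one we know of,
decomposes the exterior powers of $\alpha^\perp$ into irreducible
representations of a product of symmetric groups, finds components reached by
one matching, distributes exterior degrees among the $t$ matchings, and extracts
the matchings from a nonzero wedge product. Jezernik and \v{S}penko~\cite{JS} use
the same irreducibility to put subspaces of the standard representation in
general position. We replace all of these steps by one observation
(Lemma~\ref{lem:exchange}): if a vector in a linear relation takes different
values at $i$ and $j$, then exchanging $i$ and $j$ in its matching adds
$\e_i-\e_j$ to the span and removes nothing.

That observation is an instance of the classical behavior of rank under a
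rank-one update~\cite{Meyer}. Maximizing a rank by such local changes, with a
secondary quantity to break ties, is in the spirit of Geelen's algorithm for
matrix completion~\cite{Geelen}; see also~\cite{IKS}. Coordinate permutations
have also been used to control the intersection of two linear codes~\cite{BE}.
The reduction to matchings, the count behind the upper bound, and the concluding
arithmetic follow~\cite{QL}. Our contribution is the proof of
Lemma~\ref{lem:insert} and the proof of the lower bound in
Theorem~\ref{thm:rank}.

\smallskip\noindent\emph{Outline.}
Section~\ref{sec:prelim} translates faces into set systems,
Section~\ref{sec:char} proves the characterization, and Section~\ref{sec:two}
proves the rank formula and the summand count.

\smallskip\noindent\emph{Notation.}
We put $[d]:=\{1,\ldots,d\}$. The unit vectors are $\e_i$, the indicator vector
of $B\subset[d]$ is $\e_B$, and the \emph{weight} of $B$ is
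$\alpha(B):=\alpha^{\mathsf T}\e_B$. The hyperplane orthogonal to $\alpha$ is
$\alpha^\perp$. For a vector whose name carries a subscript, $w_k(i)$ denotes
its $i$-th coordinate. Inclusions written $\subset$ may be equalities.

\section{Preliminaries}\label{sec:prelim}

\subsection{Staircase simplices}
A \emph{chain} is a family of subsets of $[d]$ that is totally ordered by
inclusion. It is \emph{full} if it has $d+1$ members. The vertices of
$\Delta_\sigma$ are the indicator vectors of the members of
\[
\Ch_\sigma:=\bigl\{\{\sigma_{r+1},\ldots,\sigma_d\}:\ 0\le r\le d\bigr\},
\]
and $\sigma\mapsto\Ch_\sigma$ is a bijection from permutations to full chains.

\subsection{Faces and packings}
Fix $\alpha\ne0$. Let $F_P(\alpha)$ be the face of a polytope $P$ on which
$\alpha^{\mathsf T}x$ is largest, and let $\dir F_P(\alpha)\subset\alpha^\perp$ be
the span of the differences of its points. Put
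$D_\sigma:=\dir F_{\Delta_\sigma}(\alpha)$. A linear function is maximized on a
Minkowski sum by maximizing it on every summand, so
\begin{equation}\label{eq:add}
\dir F_Q(\alpha)=D_{\sigma^1}+\cdots+D_{\sigma^t}
\qquad\text{for }Q=\Delta_{\sigma^1}+\cdots+\Delta_{\sigma^t}.
\end{equation}
As $Q$ has dimension $d$, the vector $\alpha$ is a facet normal of $Q$ exactly
when this space is $\alpha^\perp$.

A \emph{packing} is a family $\Pk$, possibly empty, of pairwise disjoint nonempty
sets of weight zero. We write $\langle\Pk\rangle:=\Span\{\e_B:B\in\Pk\}$. The
next fact comes from \cite[Lemmas~2.4 and~2.5]{QL1}.

\begin{lemma}\label{lem:face}
For each permutation $\sigma$ there is a packing $\Pk$ with
$D_\sigma=\langle\Pk\rangle$.
\end{lemma}

\begin{proof}
Let $C_0\subsetneq\cdots\subsetneq C_r$ be the members of $\Ch_\sigma$ of largest
weight. Their indicator vectors are the vertices of $F_{\Delta_\sigma}(\alpha)$,
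so we may take $\Pk=\{C_j\setminus C_{j-1}:1\le j\le r\}$.
\end{proof}

\section{Characterization}\label{sec:char}

\begin{theorem}[{\cite[Theorem~3.1]{QL}}]\label{thm:char}
For $d\ge2$, $t\ge1$, and $\alpha\in\R^d\setminus\{0\}$, the following are
equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Some sum $\Delta_{\sigma^1}+\cdots+\Delta_{\sigma^t}$ has $\alpha$ as a
facet normal.
\item There are $d-1$ nonempty subsets of $[d]$ that have weight zero, have
linearly independent indicator vectors, and can be divided into $t$ possibly
empty classes $\Pk_1,\ldots,\Pk_t$, each consisting of pairwise disjoint sets.
\textup{(}The last condition says that their intersection graph is
$t$-colorable.\textup{)}
\end{enumerate}
Given classes as in \textup{(2)}, one can choose the permutations in
\textup{(1)} so that $\e_B\in D_{\sigma^k}$ for all $k$ and all $B\in\Pk_k$.
\end{theorem}

The theorem follows from Lemma~\ref{lem:face} and this converse.

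\begin{lemma}[Insertion]\label{lem:insert}
For each packing $\Pk$ there is a permutation $\sigma$ with
$\langle\Pk\rangle\subset D_\sigma$.
\end{lemma}

\begin{proof}
Write $\Pk=\{B_1,\ldots,B_r\}$. Let $C_0:=[d]\setminus(B_1\cup\cdots\cup B_r)$ if
$\alpha([d])>0$, and let $C_0:=\varnothing$ otherwise. The sets
$C_j:=C_0\cup B_1\cup\cdots\cup B_j$, $0\le j\le r$, all have weight
$h:=\max\{0,\alpha([d])\}$.

Take a longest chain that contains $\varnothing,C_0,\ldots,C_r,[d]$ and has no
member of weight above $h$. This chain is full. Indeed, suppose that consecutive
members $C\subset C'$ differ in at least two elements, and pick
$i\in C'\setminus C$. Then
\[
\alpha(C\cup\{i\})+\alpha(C'\setminus\{i\})=\alpha(C)+\alpha(C')\le2h,
\]
so one of $C\cup\{i\}$ and $C'\setminus\{i\}$ could be inserted.

Hence the chain is some $\Ch_\sigma$, and every $C_j$ has the largest weight in
it. Therefore $\e_{B_j}=\e_{C_j}-\e_{C_{j-1}}\in D_\sigma$.
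\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If (1) holds, then \eqref{eq:add} and Lemma~\ref{lem:face} give $t$ packings whose
indicator vectors together span $\alpha^\perp$. A basis chosen among these
vectors gives (2). If (2) holds, each class $\Pk_k$ is a packing, and
Lemma~\ref{lem:insert} gives $\sigma^k$ with
$\langle\Pk_k\rangle\subset D_{\sigma^k}$. The space \eqref{eq:add} then contains
$d-1$ independent vectors, so (1) holds.
\end{proof}

The two lemmas apply to faces of any dimension. Define
\[
f_t(\alpha):=\max\bigl\{\dim(\langle\Pk_1\rangle+\cdots+\langle\Pk_t\rangle):\
\Pk_1,\ldots,\Pk_t\text{ packings}\bigr\}.
\]

\begin{corollary}\label{cor:ft}
The largest dimension of $F_Q(\alpha)$ over all sums $Q$ of $t$ staircase
simplices is $f_t(\alpha)$. In particular,
$\kappa(\alpha)=\min\{t\ge1:f_t(\alpha)=d-1\}$, where $\min\varnothing=\infty$.
\end{corollary}

\begin{proof}
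By \eqref{eq:add}, Lemma~\ref{lem:face} gives the upper bound, and
Lemma~\ref{lem:insert} shows that it is attained.
\end{proof}

\section{Two-magnitude normals}\label{sec:two}

Let $a,b$ be coprime positive integers. Split $[d]$ into two \emph{sides} $S_+$
and $S_-$, of sizes $p\ge1$ and $q\ge1$, and let
$\alpha:=a\,\e_{S_+}-b\,\e_{S_-}$. We keep the terminology of~\cite{QL}. An
\emph{atom} is a set with $b$ elements in $S_+$ and $a$ elements in $S_-$; it has
weight zero. The largest number of pairwise disjoint atoms is
\[
\mu:=\min\{\lfloor p/b\rfloor,\lfloor q/a\rfloor\},
\]
and a family of $\mu$ pairwise disjoint atoms is a \emph{full matching}. A side
is \emph{saturated} if full matchings cover it. For $S_+$ this means $p=b\mu$,
and for $S_-$ it means $q=a\mu$. Put
\[
U:=1+\sum_{S\text{ an unsaturated side}}(|S|-1).
\]
When $\mu\ge1$, let $\rho_t$ be the maximum of
$\dim(\langle\M_1\rangle+\cdots+\langle\M_t\rangle)$ over full matchings
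$\M_1,\ldots,\M_t$, which need not be distinct.

\begin{theorem}[{Exact summand count, \cite[Theorem~7.1]{QL}}]\label{thm:count}
We have $\kappa(\alpha)=\infty$ for $\mu=0$, and
\begin{equation}\label{eq:count}
\kappa(\alpha)=\min\bigl\{t\ge1:\ t(\mu-1)+\min\{t,U\}\ge d-1\bigr\}
\qquad\text{for }\mu\ge1.
\end{equation}
Thus $\kappa(\alpha)$ is finite exactly when
\begin{equation}\label{eq:finite}
p\ge b,\qquad q\ge a,\qquad(p>b\text{ or }b=1),\qquad(q>a\text{ or }a=1).
\end{equation}
If $\mu=1$, its only possible finite value is $d-1$. If $\mu\ge2$, then
\[
\kappa(\alpha)=
\begin{cases}
\bigl\lceil\frac{d-2}{\mu-1}\bigr\rceil&\text{if both sides are saturated},\\[1ex]
\max\bigl\{\bigl\lceil\frac{d-1}{\mu}\bigr\rceil,
\bigl\lceil\frac{|S|-1}{\mu-1}\bigr\rceil\bigr\}
&\text{if $S$ is the only saturated side},\\[1ex]
\bigl\lceil\frac{d-1}{\mu}\bigr\rceil&\text{if no side is saturated}.
\end{cases}
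\]
\end{theorem}

We first pass from packings to full matchings. We then state the exchange lemma,
use it to compute $\rho_t$, and read off the theorem.

\begin{lemma}[Reduction to full matchings]\label{lem:reduce}
If $\mu=0$, then $f_t(\alpha)=0$. If $\mu\ge1$, then $f_t(\alpha)=\rho_t$.
\end{lemma}

\begin{proof}
By coprimality, a set of weight zero has $bm$ elements in $S_+$ and $am$ in $S_-$
for some integer $m$, so it is a disjoint union of $m$ atoms. This settles
$\mu=0$. For $\mu\ge1$, cut the members of a packing into atoms. While there are
fewer than $\mu$ atoms, the unused elements contain another one, which we add.
Neither operation shrinks the span, and the result is a full matching.
Conversely, every full matching is a packing.
\end{proof}

A \emph{relation} among subspaces $X_1,\ldots,X_t$ of $\R^d$ is a tuple
$(w_1,\ldots,w_t)$ with $w_k\in X_k$ for all $k$ and $w_1+\cdots+w_t=0$.

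\begin{lemma}[Exchange]\label{lem:exchange}
Let $(w_1,\ldots,w_t)$ be a relation among $X_1,\ldots,X_t$ with
$w_k(i)\ne w_k(j)$, and let $\tau$ exchange the coordinates $i$ and $j$.
Replacing $X_k$ by $\tau X_k$ changes the sum $X:=X_1+\cdots+X_t$ into
$X+\R(\e_i-\e_j)$.
\end{lemma}

\begin{proof}
Let $X'$ be the new sum and put $v:=\e_i-\e_j$. For every vector $w$ we have
$\tau w-w=(w(j)-w(i))\,v$, so $X'+\R v=X+\R v$. Moreover, $X'$ contains
$\tau w_k+\sum_{\ell\ne k}w_\ell=\tau w_k-w_k$, a nonzero multiple of $v$. Hence
$X'=X'+\R v$.
\end{proof}

For a side $S$, let $V_S:=\Span\{\e_i-\e_j:i,j\in S\}$. This is the space of
vectors supported on $S$ with coordinate sum zero, and its dimension is $|S|-1$.
If a vector $w$ is not constant on $S$, then
\begin{equation}\label{eq:span}
V_S=\Span\{\e_i-\e_j:\ i,j\in S,\ w(i)\ne w(j)\}.
\end{equation}
Indeed, when $w(i)=w(j)$, write $\e_i-\e_j=(\e_i-\e_m)+(\e_m-\e_j)$ with
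$m\in S$ and $w(m)\ne w(i)$.

\begin{theorem}[{Exact matching rank, \cite[Theorem~7.3]{QL}}]\label{thm:rank}
For $\mu\ge1$ and $t\ge1$,
\[
\rho_t=\min\{d-1,\ t\mu,\ t(\mu-1)+U\}.
\]
\end{theorem}

\begin{proof}
Given full matchings $\M_1,\ldots,\M_t$, put
\[
W_k:=\langle\M_k\rangle,\qquad s_k:=\sum_{B\in\M_k}\e_B,\qquad
L:=W_1+\cdots+W_t,\qquad K:=\R s_1+\cdots+\R s_t.
\]
Call a relation among the $W_k$ \emph{uniform} if $w_k\in\R s_k$ for every $k$.

\smallskip
\emph{Upper bound.} The relations form a space of dimension $t\mu-\dim L$, and
the uniform ones form a subspace of dimension $t-\dim K$. Therefore
\begin{equation}\label{eq:nullity}
\dim L\le t(\mu-1)+\dim K,\quad\text{with equality if every relation is uniform.}
\end{equation}
Let $V$ be the sum of the spaces $V_S$ over the unsaturated sides. Each
difference $s_k-s_1$ has coordinate sum zero on each side and vanishes on every
saturated side, so it lies in $V$. Thus $K\subset\R s_1\oplus V$, a space of
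dimension $U$, and $\dim K\le\min\{t,U\}$. Since also $L\subset\alpha^\perp$, the
upper bound follows.

\smallskip
\emph{An extremal choice.} Choose the matchings to maximize $\dim L$ and, subject
to this, $\dim K$. Exchanging two elements of the same side in $\M_k$ gives
another full matching, and it replaces $W_k$ and $s_k$ by $\tau W_k$ and
$\tau s_k$.

If $L$ contains $V_{S_+}\oplus V_{S_-}$, then $\dim L=d-1$, because this subspace
has dimension $d-2$ and does not contain $s_1$. We may therefore fix a side $S$
with $V_S\not\subset L$. By \eqref{eq:nullity}, it suffices to show that every
relation is uniform and that $\dim K$ equals $t$ or $U$.

\smallskip
\emph{Every relation is uniform.} Suppose that a term $w_k$ of a relation is not
constant on $S$. By \eqref{eq:span}, there are $i,j\in S$ with $w_k(i)\ne w_k(j)$
and $\e_i-\e_j\notin L$. By Lemma~\ref{lem:exchange}, exchanging $i$ and $j$ in
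$\M_k$ increases $\dim L$, a contradiction. So $w_k=\sum_{B\in\M_k}c_B\e_B$ is
constant on $S$. The atoms of $\M_k$ are disjoint and each of them meets $S$, so
all the $c_B$ are equal.

\smallskip
\emph{The dimension of $K$ is $t$ or $U$.} If $\dim K<t$, there is a relation
$(c_1s_1,\ldots,c_ts_t)$ with some $c_k\ne0$. Let $T$ be an unsaturated side, so
that $s_k$ takes both values $0$ and $1$ on $T$. Take any $i,j\in T$ with
$s_k(i)\ne s_k(j)$ and exchange them in $\M_k$. Lemma~\ref{lem:exchange}, applied
to $W_1,\ldots,W_t$, shows that $L$ does not shrink. Applied to the lines
$\R s_1,\ldots,\R s_t$, it shows that $K$ becomes $K+\R(\e_i-\e_j)$. The extremal
choice forces $\e_i-\e_j\in K$, and \eqref{eq:span} gives $V_T\subset K$. This
holds for each unsaturated side, so $K=\R s_1\oplus V$ and $\dim K=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Corollary~\ref{cor:ft}, Lemma~\ref{lem:reduce}, and Theorem~\ref{thm:rank} give
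the case $\mu=0$ and formula \eqref{eq:count}. The first two conditions in
\eqref{eq:finite} are equivalent to $\mu\ge1$.

For $\mu=1$, the inequality in \eqref{eq:count} is $\min\{t,U\}\ge d-1$. As
$U\le d-1$, it can be satisfied only when $U=d-1$, and then the least solution is
$t=d-1$. Now $U=d-1$ means that every saturated side has one element, which is
what the last two conditions in \eqref{eq:finite} say.

For $\mu\ge2$, all of \eqref{eq:finite} holds, and \eqref{eq:count} becomes
\[
\kappa(\alpha)=\max\Bigl\{\Bigl\lceil\frac{d-1}{\mu}\Bigr\rceil,\
\Bigl\lceil\frac{d-1-U}{\mu-1}\Bigr\rceil\Bigr\}.
\]
In the three listed cases, $d-1-U$ equals $d-2$, $|S|-1$, and $0$. In the first
case the second term is the maximum, since $d\ge\mu+1$ gives
$(d-2)\mu\ge(d-1)(\mu-1)$.
\end{proof}

\begin{remark}[Construction]\label{rem:algorithm}
The proof of Theorem~\ref{thm:rank} uses only that no single exchange increases
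the pair $(\dim L,\dim K)$ lexicographically. So one may start from any $t$ full
matchings and make improving exchanges until none is left. An exchange alters
one of the vectors $s_k$, so it lowers $\dim K$ by at most one. Each improvement
therefore raises $2\dim L+\dim K$, and fewer than $3d$ improvements occur. Each
is found by rank computations on at most $t\binom d2$ candidates. The insertions
of Lemma~\ref{lem:insert} then produce the permutations. The total time is
polynomial in $d$ and $t$, whereas the proof in~\cite{QL} is nonconstructive.
\end{remark}

\begin{example}
Let $\alpha=(1,1,-1,-1,-1)$ and $t=2$. Start from
$\M_1=\M_2=\{\{1,3\},\{2,4\}\}$, where $\dim L=2$. The relation
$(\e_{\{1,3\}},-\e_{\{1,3\}})$ lets us exchange $1$ and $2$ in $\M_2$, which adds
$\e_1-\e_2$ to $L$. The relation $(s_1,-s_2)$ then lets us exchange $4$ and $5$ in
$\M_2$, which adds $\e_4-\e_5$. Now $\M_2=\{\{2,3\},\{1,5\}\}$ and $\dim L=4$.
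Insertion shows that $\alpha$ is a facet normal of
$\Delta_{(5,2,4,1,3)}+\Delta_{(4,1,5,2,3)}$.
\end{example}

Finally, we recover the two corollaries that Qu and Lee draw from the rank
formula.

\begin{corollary}[{Maximum exposed-face dimension, \cite[Corollary~7.6]{QL}}]
Over all sums $Q$ of $t$ staircase simplices, the maximum of $\dim F_Q(\alpha)$
is $0$ if $\mu=0$, and it is $\min\{d-1,\,t\mu,\,t(\mu-1)+U\}$ if $\mu\ge1$.
\end{corollary}

\begin{proof}
Combine Corollary~\ref{cor:ft}, Lemma~\ref{lem:reduce}, and
Theorem~\ref{thm:rank}.
\end{proof}

\begin{corollary}[{At most two nonzero values, \cite[Corollary~7.7]{QL}}]
Suppose that the nonzero entries of $\beta\in\R^d\setminus\{0\}$ take at most two
values.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If these values are $ca$ and $-cb$, with $c>0$, coprime positive integers
$a,b$, and multiplicities $p,q$, then $\kappa(\beta)$ is given by
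Theorem~\ref{thm:count} in dimension $p+q$.
\item If $\beta$ has only one nonzero entry, then $\kappa(\beta)=1$.
\item In every other case, $\kappa(\beta)=\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Z$ be the set of zero coordinates, and let $\beta'$ be the restriction of
$\beta$ to $[d]\setminus Z$. Replace a packing for $\beta$ by the singletons of
$Z$ together with the nonempty sets $B\setminus Z$, where $B$ runs over its
members. This gives a packing whose span contains the old one. Hence
$f_t(\beta)=|Z|+f_t(\beta')$. Scaling does not change the packings, so
Corollary~\ref{cor:ft} gives (a). Outside case (a), the entries of $\beta'$ have
one sign, or they take two values with irrational ratio. Then no nonempty set has
$\beta'$-weight zero, so $f_t(\beta)=|Z|$ for every $t$. This equals $d-1$ exactly
in case (b).
\end{proof}

\end{document}
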